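# Zeros of closed 1-forms and algebraic integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of Farber's lower bounds for the numbers of zeros of a closed 1-form in terms of the homology of flat bundles $a^\xi\otimes E$. The proof compares two exact homology sequences and needs no deformation complex, localization or completion. The bounds were stated for every $a$ which is not a Dirichlet unit. We show that in this generality they are false, and prove them for exactly those $a$ for which they always hold: the numbers which are not algebraic integers.

## §1. Flat bundles, algebraic integers, and zeros of closed 1-forms

This section states the results and compares the method with earlier ones. The inequalities in question are due to M. Farber [F1]. They refine the estimates of S. P. Novikov [N] by using finite dimensional flat bundles.

**1.1.** Let $M$ be a closed smooth manifold of dimension $n$, not necessarily connected or orientable. A closed 1-form $\omega$ on $M$ is *Morse* if its local primitives are Morse functions. We write $c_j(\omega)$ for the number of its zeros of index $j$.

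For $\xi\in H^1(M;\mathbf Z)$ and $a\in\mathbf C^*$, let $a^\xi$ be the flat line bundle in which parallel transport around a loop $\gamma$ multiplies by $a^{\langle\xi,\gamma\rangle}$. A flat complex bundle $E$ of rank $m\ge1$ *admits an integral lattice* if $E=\Lambda\otimes\mathbf C$ for a local system $\Lambda$ of free abelian groups of rank $m$.

**1.2.** A *Dirichlet unit* is an algebraic integer whose inverse is also an algebraic integer. Theorem 1.3 of [F1] asserts inequalities (1-1) and (1-2) below whenever $a$ is not a Dirichlet unit.

*With that hypothesis the assertion is false, already for $a=2$ and $n=4$.* We therefore prove it with a corrected hypothesis, leaving the other assumptions and both conclusions unchanged. We then show that no further value of $a$ can be admitted.

**1.3. Theorem.** *Let $\omega$ be a Morse closed 1-form on $M$ in a class $\xi\in H^1(M;\mathbf Z)$, and let $E$ be a flat bundle of rank $m$ admitting an integral lattice. Suppose that $a\in\mathbf C^*$ is not an algebraic integer. Then for all $j\ge0$*

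$$c_j(\omega)\ \ge\ \frac{\dim H_j(M;a^\xi\otimes E)}{m},\tag{1-1}$$

$$\sum_{i=0}^j(-1)^i c_{j-i}(\omega)\ \ge\ \sum_{i=0}^j(-1)^i\,\frac{\dim H_{j-i}(M;a^\xi\otimes E)}{m}.\tag{1-2}$$

The proof occupies §§2 and 3.

**1.4. Theorem.** *For every algebraic integer $a\neq0$ and every $n\ge4$ there are a closed $n$-manifold $M$ and a Morse closed 1-form $\omega$, with integral class $\xi$, such that*

$$c_1(\omega)=0\qquad\text{and}\qquad H_1(M;a^\xi)\neq0 .$$

The examples are constructed in §4. For the numbers allowed in [F1] but excluded from Theorem 1.3, the inequalities survive with the indices reversed.

**1.5. Corollary.** *Let $\omega,\xi,E$ be as in Theorem 1.3. If $a^{-1}$ is not an algebraic integer, then (1-1) and (1-2) hold with each $c_k(\omega)$ replaced by $c_{n-k}(\omega)$. Hence, for every $a$ which is not a Dirichlet unit, $\omega$ has at least $m^{-1}\sum_j\dim H_j(M;a^\xi\otimes E)$ zeros.*

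*Proof.* Apply Theorem 1.3 to $-\omega$ and $a^{-1}$, noting that $(a^{-1})^{-\xi}=a^\xi$ and $c_k(-\omega)=c_{n-k}(\omega)$. For the last claim, sum the applicable form of (1-1) over $j$. ∎

**Remark 1.** The first part of [F1, 3.3] proves Theorem 1.3 as stated here. The gap is in the second part, which treats the case where $a^{-1}$ is not an algebraic integer by Poincaré duality. Formula (3-7) there applies the first part to the class $-\xi$ and the bundle $a^{-\xi}$. This again requires that $a$, rather than $a^{-1}$, is not an algebraic integer. The same step occurs in [F2, Theorem 3.3].

I refer to the arXiv versions of these papers. I have not compared them with the printed versions or with the book [F3], and I claim no priority for the corrected hypothesis.

**Remark 2.** The earlier proofs known to me construct a special chain complex for $M$.

- In [F1] it is the deformation complex over $\mathbf Z[\tau]$. One compares its Betti numbers at two prime ideals and applies Morse theory modulo a suitable prime.
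- In [FR] and [F2] it is a complex over a Cohn localization. Specialized to $\mathbf C$, this is the shortest earlier route I know. One still has to choose cells in a regular level, deform its inclusion in the cut manifold to a cellular map, write the chains of $M$ as a mapping cone, and eliminate the auxiliary cells [FR, Lemma 2.3 and §3].
- One may also start from the Novikov complex. See [F1, Remark 1], and [LS] for related vanishing results obtained from the Novikov–Sikorav completion by means of valuations.

The proof below uses no chain model of $M$ or of the level. The passage from the cut manifold back to $M$ takes place in homology, by means of Lemma 2.1.

**Remark 3.** Several ingredients are borrowed. Cutting along a regular level is the starting point of [F1] and [FR]. Sequence (3-2) is a version of the Seifert presentation of knot theory [R, Chapter 8]. Algebraic integers enter through the characteristic polynomial of an integer matrix, as they do in [F2, 1.8]. Counting generators of the relative homology of a cut manifold is a known way to bound handle numbers; see [GS, §6].

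## §2. A lemma on abelian groups

This section contains all the arithmetic that we need. A homomorphism and its complexification are denoted by the same letter.

**2.1. Lemma.** *Let $\alpha,\beta:A\to B$ be homomorphisms of finitely generated abelian groups, and suppose that $a\in\mathbf C$ is not an algebraic integer. If $B/\alpha(A)$ is generated by $s$ elements, then the cokernel of*

$$a\alpha-\beta:\ A\otimes\mathbf C\to B\otimes\mathbf C$$

*has dimension at most $s$.*

*Proof.* Let $y_1,\dots,y_s$ generate $B$ modulo $\alpha(A)$. Let $Q$ be the quotient of the cokernel by the complex span of the $y_i$. We must show that $Q=0$.

The image $L$ of $B$ in $Q$ is a finitely generated free abelian group which spans $Q$. Since the $y_i$ vanish in $Q$, it is also the image of $\alpha(A)$. In $Q$ we have $a\,\alpha(x)=\beta(x)$ for all $x\in A$, so $aL\subset L$.

Multiplication by $a$ on $L$ is thus given by an integer matrix. If $L\ne0$, the Cayley–Hamilton theorem shows that $a$ is a root of its characteristic polynomial, contrary to the hypothesis. Hence $L=0$ and $Q=0$. ∎

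## §3. Proof of Theorem 1.3

In this section we cut $M$ open and compare the homology of $M$ with the relative homology of the resulting cobordism. All groups and ranks with negative index are zero.

**3.1. The cobordism.** Since $\xi$ is integral, $\omega=df$ for a map $f:M\to\mathbf R/\mathbf Z$. After adding a constant we may assume that $0$ is a regular value. Put

$$V=f^{-1}(0),\qquad N=\{(x,t)\in M\times[0,1]:\ f(x)=t \bmod 1\}.$$

The boundary of $N$ consists of two copies of $V$ (possibly empty), embedded by $\alpha(v)=(v,0)$ and $\beta(v)=(v,1)$. The function $t$ is a Morse function on the cobordism $N$, with $c_j(\omega)$ critical points of index $j$.

Pull $\Lambda$ back to $N$. Both $\alpha$ and $\beta$ lift the inclusion $V\subset M$, so they induce homomorphisms of finitely generated abelian groups

$$\alpha_j,\ \beta_j:\ A_j=H_j(V;\Lambda)\longrightarrow B_j=H_j(N;\Lambda).$$

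**3.2. Two exact sequences.** The first is the sequence of the pair $(N,\alpha V)$:

$$\cdots\to A_j\xrightarrow{\ \alpha_j\ }B_j\to H_j(N,\alpha V;\Lambda)\to A_{j-1}\to\cdots.\tag{3-1}$$

For the second, regard $M$ as $N$ with a cylinder $V\times[0,1]$ attached, where $(v,0)$ is glued to $\beta(v)$ and $(v,1)$ to $\alpha(v)$. The number $\langle\xi,\gamma\rangle$ counts the signed passages of a loop $\gamma$ through the cylinder. So $a^\xi$ is obtained from the trivial bundles on the cylinder and on $N$, glued by the identity at $V\times0$ and by multiplication by $a$ at $V\times1$.

By excision, $H_{j+1}(M,N;a^\xi\otimes E)\cong H_j(V;E)=A_j\otimes\mathbf C$. The boundary of the cylinder over a class $x$ is $\pm(a\alpha_j(x)-\beta_j(x))$. The sequence of the pair $(M,N)$ therefore reads

$$\cdots\to A_j\otimes\mathbf C\xrightarrow{\ a\alpha_j-\beta_j\ }B_j\otimes\mathbf C\to H_j(M;a^\xi\otimes E)\to A_{j-1}\otimes\mathbf C\to\cdots.\tag{3-2}$$

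This holds for every $a\in\mathbf C^*$. Put

$$g_j=\operatorname{rk}\operatorname{coker}\alpha_j,\qquad k_j=\dim\operatorname{coker}(a\alpha_j-\beta_j),\qquad d_j=\operatorname{rk}A_j-\operatorname{rk}B_j .$$

The kernel of $\alpha_j$ has rank $g_j+d_j$, and that of $a\alpha_j-\beta_j$ has dimension $k_j+d_j$. Hence

$$\begin{aligned}\operatorname{rk}H_j(N,\alpha V;\Lambda)&=g_j+g_{j-1}+d_{j-1},\\ \dim H_j(M;a^\xi\otimes E)&=k_j+k_{j-1}+d_{j-1}.\end{aligned}\tag{3-3}$$

**3.3. The count.** By classical Morse theory [M1, §3], [M2, §3], $N$ is homotopy equivalent, relative to $\alpha V$, to a complex obtained from $\alpha V$ by attaching one $j$-cell for each critical point of index $j$. So $H_*(N,\alpha V;\Lambda)$ is the homology of a complex $C_*$ in which $C_j$ is free abelian of rank $m\,c_j(\omega)$. If $r_j$ is the rank of the group of boundaries in $C_j$, then

$$m\,c_j(\omega)=\operatorname{rk}H_j(N,\alpha V;\Lambda)+r_j+r_{j-1}.\tag{3-4}$$

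By (3-1), $\operatorname{coker}\alpha_j$ is a subgroup of $H_j(C_*)$. The cycles representing its elements form a subgroup of $C_j$, which is free abelian of rank $g_j+r_j$. Thus $\operatorname{coker}\alpha_j$ is generated by $g_j+r_j$ elements, and Lemma 2.1 gives

$$t_j:=g_j+r_j-k_j\ \ge\ 0 .$$

Combining (3-3) and (3-4), we obtain

$$m\,c_j(\omega)-\dim H_j(M;a^\xi\otimes E)=t_j+t_{j-1}.$$

The right side is nonnegative, which is (1-1). The alternating sum of these identities in degrees $j,j-1,\dots,0$ has right side $t_j\ge0$, which is (1-2). ∎

## §4. Examples

In this section we prove Theorem 1.4. The manifold is obtained from an embedding of a handlebody in its own interior, of the kind that produces Smale's solenoid [S].

**4.1. The embedding.** Let $n\ge4$. The algebraic integer $a$ is an eigenvalue of an integer $d\times d$ matrix $P=(p_{ki})$, for instance the companion matrix of its minimal polynomial.

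Let $U$ be the orientable $n$-dimensional handlebody with one 0-handle and 1-handles $y_1,\dots,y_d$. We denote a 1-handle and its homology class by the same letter. Attach further 1-handles $x_1,\dots,x_d$ to the 0-handle, keeping the manifold orientable.

Next attach $d$ handles of index 2. The attaching circle of the $i$-th one passes exactly once over $x_i$, misses the other $x$-handles, and runs over the $y$-handles so as to represent

$$x_i-\sum_k p_{ki}\,y_k .$$

The boundary in which these circles lie is orientable of dimension at least 3. So they can be taken embedded and disjoint, and their normal bundles are trivial. Call the resulting manifold $W$.

The $i$-th 2-handle cancels $x_i$, because its attaching circle meets the belt sphere of $x_i$ transversally in one point [M2, Theorem 5.4]. Hence $W$ is $U$ with a collar added, and there is a diffeomorphism $W\to U$ preserving the basis $y_1,\dots,y_d$ of $H_1$.

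The union $U'$ of the 0-handle and the $x$-handles is a second copy of $U$. Compose $W\to U$ with a diffeomorphism $U\to U'$ taking $y_i$ to $x_i$, and then shrink $U'$ slightly into its interior. This gives an embedding

$$e:W\to\operatorname{int}W,\qquad e_*=P\ \text{ on }\ H_1(W;\mathbf Z)=\mathbf Z^d .$$

**4.2. The form.** Put $V=\partial W$ and $N=W-\operatorname{int}e(W)$. Starting from $e(V)$, the cobordism $N$ is built from the $y$-handles and the 2-handles. Starting from $V$, it is built from their duals.

So there is a Morse function $N\to[0,1]$, equal to $0$ on $V$ and to $1$ on $e(V)$, with $d$ critical points of index $n-2$, $d$ of index $n-1$, and no others. Glue each $v\in V$ to $e(v)$, using collars on which this function is the collar coordinate. We obtain a closed manifold $M$ and a Morse map $f:M\to\mathbf R/\mathbf Z$. Let $\omega=df$ and let $\xi$ be its class. Since $n-2\ge2$,

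$$c_1(\omega)=0 .$$

**4.3. The homology.** Cutting $M$ as in 3.1 gives back $N$, with $\alpha$ the inclusion of $V$ and $\beta=e|_V$.

The handlebody $W\cong U$ is obtained from a collar of $V$ by attaching handles of indices $n-1$ and $n$. Applying this to $e(W)$, we see that $W$ is also obtained from $N$ by attaching handles of these indices. Since $n-1\ge3$, the inclusions identify both $H_1(V;\mathbf Z)$ and $H_1(N;\mathbf Z)$ with $H_1(W;\mathbf Z)=\mathbf Z^d$.

Under these identifications $\alpha_1=I$ and $\beta_1=P$. By (3-2) with $\Lambda=\mathbf Z$, the space $H_1(M;a^\xi)$ contains the cokernel of $aI-P$. This cokernel is nonzero because $a$ is an eigenvalue of $P$. Theorem 1.4 is proved. ∎

**4.4. The case $a=2$, $n=4$.** Here $W=S^1\times D^3$, and $e$ winds twice around the circle. The form $\omega$ has exactly two zeros, of indices 2 and 3, while $H_1(M;2^\xi)\neq0$. As $2$ is not a Dirichlet unit, this contradicts Theorem 1.3 of [F1]. The opposite convention for monodromy does not help, since $1/2$ is not a Dirichlet unit either.

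The fundamental group of this manifold is the Baumslag–Solitar group $\langle y,u\mid uyu^{-1}=y^2\rangle$. Its different behaviour in the directions $\xi$ and $-\xi$ is well known from the theory of Bieri, Neumann and Strebel [BNS]. It also appears in [FS] as an example with nonzero Novikov torsion.
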